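\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper, total={6in, 8.5in]}{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\title[Generic trivariate $C^1$ splines in degree at least six]{Generic trivariate $C^1$ splines have the expected dimension in degree at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be a tetrahedral partition, with generic vertices, of a polyhedral $3$-manifold in $\RR^3$. In 1993 Alfeld, Schumaker and Whiteley found the dimension of the space of $C^1$ piecewise polynomials of degree at most $d$ on $\Delta$ for $d\ge 8$. We prove that the same formula holds for $d=6$ and $d=7$, whatever the combinatorics of $\Delta$, and we solve a Hermite interpolation problem in the same range. The formula is false in general for $d=2,3,4$, so that its validity is now undecided only for $d=5$.
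\end{abstract}

\maketitle

\section*{Introduction}

Counting the differentiable piecewise polynomials of a given degree on a triangulation is a question raised by G. Strang in the 1970s, in connection with the finite element method (cf. \cite{Str73}). In the plane it was answered by J. Morgan and R. Scott in degree at least $5$ (cf. \cite{MS75}) and by P. Alfeld, B. Piper and L. L. Schumaker in degree $4$ (cf. \cite{APS87}). For generic positions of the vertices, L. J. Billera and W. Whiteley answered it in all degrees (cf. \cite{Bil88,Whi91}).

Much less is known in three variables. The classical $C^1$ element on an unsplit tetrahedron has degree $9$ (cf. \cite{Zen73}), and the dimension of the spline space can depend on the position of the vertices in arbitrarily large degree. The basic result is due to Alfeld, Schumaker and Whiteley, who computed the generic dimension in degree $d\ge 8$ (cf. \cite{ASW93}). Upper and lower bounds valid in all degrees were given later in \cite{AS08,MV14}, and a lower bound in large degree, for any order of smoothness, in \cite{DV24}. Exact dimensions in low degree are known for many special partitions, for which we refer to \cite{LS07}. As far as we know, the range $d\ge 8$ for generic partitions of arbitrary combinatorial type has not been extended since 1993.

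Here we settle the degrees $6$ and $7$. Let $\Delta$ be a finite simplicial complex in $\RR^3$ whose support $\Omega$ is a connected $3$-manifold with boundary, and let $S^1_d(\Delta)$ be the space of $C^1$ functions on $\Omega$ which are polynomial of degree at most $d$ on each tetrahedron. Suppose that $\Delta$ has $N_3$ tetrahedra, $V_I$ interior vertices and $V_B$ boundary vertices, let $\chi$ be the Euler characteristic of $\Omega$, and set
\begin{equation}\label{eq:expected}
e_d(\Delta):=\frac{d(d-1)(d-5)}{6}N_3+3(d-1)V_I+d(d-1)V_B+(1+5d-2d^2)\chi .
\end{equation}

\begin{theorem*}[Theorem \ref{thm:main}]
If the vertices of $\Delta$ are generic, then $\dim S^1_d(\Delta)=e_d(\Delta)$ for every $d\ge 6$.
\end{theorem*}

The word ``generic'' means that the coordinates of the vertices avoid the zeros of a non-zero polynomial, which depends on the abstract complex but not on $d$. We assume neither shellability nor any bound on the number of tetrahedra around an edge. The proof also gives an interpolation property.

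\begin{theorem*}[Theorem \ref{thm:hermite}]
If the vertices of $\Delta$ are generic and $d\ge 6$, then there is a spline in $S^1_d(\Delta)$ with arbitrarily prescribed $2$-jets at all the vertices and arbitrarily prescribed values at $d-5$ interior points of every edge.
\end{theorem*}

The bound $6$ in Theorem \ref{thm:main} is within one of the best possible, since the formula fails for $d=2,3,4$ (Proposition \ref{prop:low}). We do not decide the case $d=5$, where we obtain only the inequality $\dim S^1_5(\Delta)\ge e_5(\Delta)$.

\smallskip

As in the Horace method (cf. \cite{Hir85}), we split the conditions into a trace and a residue, and we prove their independence by specializing points. The trace consists of the smoothness conditions along the edges. We show that a linear relation among the residual conditions breaks up into one relation for each vertex, carried by its link. The use of Bernstein coefficients and the passage to links go back to \cite{ASW93}, and the alternation of signs in Lemma \ref{lem:edges} is analogous to the one used for plane quartics in \cite{APS87}. In degree $6$ the problems attached to the two ends of an edge share the coefficient at its midpoint. The main new step, Lemma \ref{lem:cubic}, shows that each of them can be solved without using that coefficient. For this we move the vertices of the link to points whose coordinates are powers of a large parameter, with exponents given by the three orders that W. Schnyder attaches to a planar triangulation (cf. \cite{Sch89}).

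\smallskip

Section \ref{sec:prel} introduces the jumps of a continuous spline and the specialization of a link. Section \ref{sec:main} contains the lemmas on links and on edges, followed by the main theorem. In Section \ref{sec:appl} we prove the interpolation theorem and discuss the degrees below $6$. Four elementary verifications are stated as claims and postponed to Section \ref{sec:claims}.

\section{Preliminaries}\label{sec:prel}

\begin{notation}
Throughout the paper $\Delta$ and $\Omega$ are as in the Introduction.
\begin{itemize}
\item $N_i$ is the number of $i$-dimensional simplices of $\Delta$. A \emph{face} is a $2$-dimensional simplex. There are $4N_3-N_2$ interior faces.
\item A vertex $v$ is identified with the vector $(1,v)\in\RR^4$, and $[abcw]$ is the determinant of four vectors. Polynomials of degree at most $d$ on $\RR^3$ are identified with forms of degree $d$ on $\RR^4$.
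\item $A_d$ is the space of continuous piecewise polynomials of degree at most $d$, and $s^T$ is the form which represents $s\in A_d$ on the tetrahedron $T$.
\item $\la_v\in A_1$ is equal to $1$ at the vertex $v$ and to $0$ at the other vertices.
\end{itemize}
The monomials $\la^\alpha=\prod_v\la_v^{\alpha_v}$ of degree $d$ whose support is a simplex of $\Delta$ form a basis of $A_d$ (cf. \cite{Bil89}). We write $\alpha\pm w$ for the exponent obtained from $\alpha$ by changing $\alpha_w$ by $\pm1$.
\end{notation}

Since $\Omega$ is a manifold, the link of a vertex is a triangulated sphere or disc, and the link of an edge is a cycle or a path. Moreover there is at least one boundary face, and any two tetrahedra are joined by a chain of tetrahedra in which consecutive ones share a face.

\subsection{Jumps}

Let $F=abc$ be an interior face, contained in the tetrahedra $T=abcw$ and $T'=abcw'$. Order its vertices so that $[abcw]>0$ and set $\ell_F:=[abc\,\cdot\,]$. For $s\in A_d$ the form $s^T-s^{T'}$ is divisible by $\ell_F$, and the \emph{jump} of $s$ across $F$ is
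\[
J_F(s):=\frac{s^T-s^{T'}}{\ell_F}\Big|_{\ell_F=0}\in\RR[\la_a,\la_b,\la_c]_{d-1}.
\]
Exchanging $T$ and $T'$ changes the sign of both the numerator and the denominator, so $J_F$ depends only on $F$. The space $S^1_d(\Delta)$ is the kernel of $J:=\bigoplus_F J_F$ on $A_d$.

\begin{remark}\label{rem:jumps}
The map $J_F$ vanishes on global polynomials and satisfies the Leibniz rule. Hence, setting $j_F(v):=J_F(\la_v)\in\RR$, we have
\begin{equation}\label{eq:leibniz}
J_F(\la^\alpha)=\sum_v\alpha_v\,j_F(v)\,\la^{\alpha-v}|_F .
\end{equation}
The number $j_F(v)$ is zero unless $v$ is one of $a,b,c,w,w'$, and
\begin{equation}\label{eq:apex}
j_F(w)=1/|T|,\qquad j_F(w')=1/|T'|,
\end{equation}
where $|T|$ is the absolute value of the determinant of the vertices of $T$. Every linear form $\theta$ is equal to $\sum_v\theta(v)\la_v$, so
\begin{equation}\label{eq:circuit}
\sum_v j_F(v)\,v=0 .
\end{equation}
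Up to a scalar, this is the only linear relation among $a,b,c,w,w'$. If no four of these points are coplanar, then its five coefficients are non-zero.
\end{remark}

\begin{definition}
Let $W_d$ be the vector space with basis the monomials $\la^\beta$ of degree $d-1$ whose support is exactly an interior face. We set
\[
B_d:=\{s\in A_d : J(s)\in W_d\}.
\]
Thus $B_d$ consists of the continuous splines whose jumps vanish on all the edges, and
\begin{equation}\label{eq:W}
S^1_d(\Delta)=\ker(J:B_d\to W_d),\qquad \dim W_d=\binom{d-2}{2}(4N_3-N_2).
\end{equation}
\end{definition}

\subsection{Specializing the link of a vertex}\label{sub:spec}

In this subsection $L$ is an abstract triangulated disc or $2$-sphere with $n$ vertices. If $L$ is a disc we set $D:=L$. If $L$ is a sphere, $D$ is the disc obtained by removing one open triangle. The following numbering is the canonical ordering of \cite{FPP90}; we recall the proof.

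\begin{lemma}\label{lem:order}
The vertices of $D$ can be numbered $v_1,\dots,v_n$ so that $v_1v_2$ is a boundary edge and $D=D_n$ is obtained as follows. The complex $D_2$ is the edge $v_1v_2$ and $P_2$ is the path $(v_1,v_2)$. For $m\ge3$ there are $k=k(m)\ge2$ consecutive vertices $w_1,\dots,w_k$ of $P_{m-1}$ such that
\begin{itemize}
\item $D_m$ is obtained from $D_{m-1}$ by adding the triangles $v_mw_iw_{i+1}$, $1\le i<k$;
\item $P_m$ is obtained from $P_{m-1}$ by replacing $(w_1,\dots,w_k)$ with $(w_1,v_m,w_k)$.
\end{itemize}
If $L$ is a sphere, then $n\ge4$, the removed triangle is $v_1v_2v_n$, and $k(n)\ge3$.
\end{lemma}

\begin{proof}
Fix a boundary edge $v_1v_2$, and let $P$ be the rest of the boundary, seen as a path from $v_1$ to $v_2$. There is nothing to prove if $D$ is a triangle. Otherwise, call \emph{chord} an interior edge with both ends on $P$. Some inner vertex of $P$ lies on no chord. Indeed, if there are chords, take one whose ends are as close as possible along $P$, and take a vertex strictly between them; it lies on no chord because chords do not cross. Call this vertex $v_n$. Removing its open star leaves a disc with $v_1v_2$ on the boundary, and we conclude by induction.

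If $L$ is a sphere, then $v_n$ is the only inner vertex of $P$, and $k(n)$ is its degree in $L$.
\end{proof}

We now define three real functions $x,y,z$ on the vertices. Set $z(v_m):=4m$ for all $m$, and
\[
x(v_1)=y(v_2)=0,\qquad x(v_2)=y(v_1)=1 .
\]
For $m\ge3$, with $w_1,\dots,w_k$ as in Lemma \ref{lem:order}, choose $x(v_m)$ and $y(v_m)$ so that
\begin{equation}\label{eq:xy}
x(w_1)<x(v_m)<x(w_2),\qquad y(w_k)<y(v_m)<y(w_{k-1}).
\end{equation}
This is possible because, by induction, $x$ is strictly increasing and $y$ is strictly decreasing along each $P_m$. For $m\ge3$ the numbers $x(v_m)$ and $y(v_m)$ lie strictly between $0$ and $1$.

\begin{remark}[Labels]\label{rem:labels}
On the triangle $v_mw_iw_{i+1}$ the functions $x,y,z$ have strict maxima at $w_{i+1},w_i,v_m$ respectively. We say that these vertices have \emph{labels} $1,2,3$ in that triangle. If $L$ is a sphere, then in the same sense $v_2,v_1,v_n$ have labels $1,2,3$ in the removed triangle. This is a labelling of the kind introduced in \cite{Sch89}.
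\end{remark}

The specialization that we use is
\begin{equation}\label{eq:spec}
u_a(\tau):=\bigl(\tau^{x(a)},\tau^{y(a)},\tau^{z(a)}\bigr)\in\RR^3,\qquad \tau\to+\infty .
\end{equation}
Points of this form are used in \cite{BPS98} to realize Scarf complexes.

\begin{remark}[Semicontinuity]\label{rem:semi}
Consider a homogeneous linear system whose coefficients are rational functions of vectors $u_a\in\RR^3$, defined at \eqref{eq:spec} for large $\tau$. We may repeat an equation and multiply it by a non-zero scalar depending on $\tau$. Suppose that the equations so obtained converge to a system with only the zero solution. Then one maximal minor of the original system is not identically zero, so the original system has only the zero solution for general $u_a$.
\end{remark}

\section{Main result}\label{sec:main}

We begin with two lemmas on a triangulated disc or sphere $L$, with a vector $u_a\in\RR^3$ attached to each vertex $a$. The first one computes the generic dimension of the homogeneous $C^1$ quadratics on a cone. It is known (cf. \cite{Bil88,Whi91,ASW93}), and its matrix is the hyperconnectivity matrix of \cite{Kal85}. We include a proof because it is immediate from \eqref{eq:spec}.

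\begin{lemma}\label{lem:quadratic}
Suppose that $L$ has $n$ vertices and $q$ edges, and that the $u_a$ are general. Then the families $(g_a)$ of linear forms on $\RR^3$ such that $g_a(u_b)=g_b(u_a)$ for every edge $ab$ form a space of dimension $3n-q$.
\end{lemma}

\begin{proof}
A linear relation among the $q$ equations is a family of numbers $\sigma_{ab}=-\sigma_{ba}$, indexed by the oriented edges, such that $\sum_b\sigma_{ab}u_b=0$ for every vertex $a$. Specialize as in \eqref{eq:spec}. If one of $x,y,z$ has a strict maximum at $b$ among the neighbours of $a$, then the corresponding coordinate of this equation, divided by its largest power of $\tau$, converges to $\sigma_{ab}=0$.

\begin{claim}\label{cl:neighbours}
Let $m\ge3$ and let $w_1,\dots,w_k$ be as in Lemma \ref{lem:order}. Among the neighbours of $v_m$, the function $x$ has a strict maximum at $w_k$ and $y$ has a strict maximum at $w_1$. For $1<i<k$, among the neighbours of $w_i$ the function $z$ has a strict maximum at $v_m$.
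\end{claim}

The proof is in Section \ref{sec:claims}. Moreover, among the neighbours of $v_1$ the function $x$ has a strict maximum at $v_2$. This accounts for all the edges, and Remark \ref{rem:semi} gives $\sigma=0$.
\end{proof}

Fix an orientation of $L$. For a triangle $abc$, let $\la_a^{abc}$ be the linear form on $\RR^3$ with values $1,0,0$ at $u_a,u_b,u_c$.

\begin{lemma}\label{lem:cubic}
Suppose that the $u_a$ are general. Let $(\om_{ab})$ be real numbers indexed by the unoriented edges of $L$, equal to zero on the boundary edges, and such that
\begin{enumerate}[label=(\alph*)]
\item\label{it:tri} $\om_{ab}+\om_{bc}+\om_{ca}=0$ for every triangle $abc$;
\item\label{it:ver} for every vertex $a$ we have $\sum(\om_{ab}-\om_{ac})\la_a^{abc}=0$, where the sum runs over the positively oriented triangles $(a,b,c)$ containing $a$.
\end{enumerate}
Then all the $\om_{ab}$ are zero.
\end{lemma}

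\begin{proof}
Specialize as in \eqref{eq:spec}. Let $\ep_1,\ep_2,\ep_3$ be the standard basis of $\RR^3$ and let $u_{a,i}$ be the $i$-th coordinate of $u_a$.

\begin{claim}\label{cl:limits}
For large $\tau$ the vectors of each triangle $t$ are independent. As $\tau\to+\infty$:
\begin{itemize}
\item $u_{a,i}\la_a^t(\ep_i)$ tends to $1$ if $a$ has label $i$ in $t$, and to $0$ otherwise;
\item for $t_0:=v_1v_2v_3$ we have $\la_{v_1}^{t_0}(\ep_3)\ne0$, and $\la^t_{v_1}(\ep_3)/\la^{t_0}_{v_1}(\ep_3)$ tends to $0$ for every other triangle $t$ containing $v_1$.
\end{itemize}
\end{claim}

These estimates are proved in Section \ref{sec:claims}. Evaluate \ref{it:ver} at $\ep_i$ and multiply it by $u_{a,i}$. In the limit we get
\begin{equation}\label{eq:label}
\sum_{\substack{(a,b,c)\text{ positive}\\ a\text{ has label }i\text{ in }abc}}(\om_{ab}-\om_{ac})=0\qquad\text{for every $a$ and for $i=1,2,3$.}
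\end{equation}
Evaluating \ref{it:ver} for $a=v_1$ at $\ep_3$ and dividing by $\la^{t_0}_{v_1}(\ep_3)$, we also get in the limit
\begin{equation}\label{eq:extra}
\om_{v_1v_2}=\om_{v_1v_3}.
\end{equation}
By Remark \ref{rem:semi} it is enough to show that \ref{it:tri}, \eqref{eq:label}, \eqref{eq:extra} and the vanishing on the boundary force $\om=0$. We prove by induction on $m$ that $\om$ vanishes on the edges of $D_m$.

Let $m=2$. If $L$ is a disc, then $v_1v_2$ is a boundary edge. If $L$ is a sphere, then $t_0$ is the only triangle in which $v_3$ has label $3$, so \eqref{eq:label} gives $\om_{v_3v_1}=\om_{v_3v_2}$. By \eqref{eq:extra} the three edges of $t_0$ have the same value, which is zero by \ref{it:tri}.

Now let $m\ge3$. The new edges are $v_mw_1,\dots,v_mw_k$. By \ref{it:tri} and the inductive assumption, $\om_{v_mw_{i+1}}=-\om_{v_mw_i}$ for $1\le i<k$. Hence it is enough to show that one of these numbers is zero.
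\begin{itemize}
\item Assume $k=2$. If $L$ is a sphere, this implies $m<n$. So in all cases $v_mw_1w_2$ is the only triangle in which $v_m$ has label $3$. Then \eqref{eq:label} gives $\om_{v_mw_1}=\om_{v_mw_2}$, and both are zero.
\item Assume $k\ge3$. The vertex $w_2$ does not belong to $P_m$, so every triangle of $L$ containing it lies in $D_m$. It has label $1$ in $v_mw_1w_2$, it has label $2$ in $v_mw_2w_3$, and its other triangles lie in $D_{m-1}$. Therefore \eqref{eq:label} with $a=w_2$ and $i=1$ reads $\om_{w_2v_m}=\om_{w_2w_1}=0$. \qedhere
\end{itemize}
\end{proof}

We return to $\Delta$ and list the conditions that we impose on its vertices. Let $vabc$ be a tetrahedron whose faces $vab$, $vbc$, $vca$ are interior, and let $vabc'$, $vbca'$, $vcab'$ be the other tetrahedra containing them. Set
\begin{equation}\label{eq:rho}
\rho(v;a,b,c):=\frac{j_{vab}(b)}{j_{vab}(a)}\cdot\frac{j_{vbc}(c)}{j_{vbc}(b)}\cdot\frac{j_{vca}(a)}{j_{vca}(c)} .
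\end{equation}

\begin{claim}\label{cl:rho}
If $a',b',c'$ are distinct, then $\rho(v;a,b,c)$ is a non-constant rational function of the coordinates of the vertices.
\end{claim}

See Section \ref{sec:claims} for the verification.

\begin{definition}\label{def:generic}
We say that the vertices of $\Delta$ are \emph{generic} if:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} no four vertices are coplanar;
\item\label{G2} for every vertex $v$, the conclusions of Lemmas \ref{lem:quadratic} and \ref{lem:cubic} hold for the link of $v$, where $u_a=a-v\in\RR^3$ is identified with the class of $a$ in $\RR^4/\langle v\rangle$;
\item\label{G3} $\rho(v;a,b,c)\ne1$ whenever it is defined and $a',b',c'$ are distinct.
\end{enumerate}
\end{definition}

By the two lemmas and Claim \ref{cl:rho}, these conditions hold outside the zeros of a non-zero polynomial which depends only on the abstract complex. In particular they can be achieved by an arbitrarily small perturbation of the vertices.

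We first count the splines which are smooth along the edges.

\begin{lemma}\label{lem:B}
If $d\ge5$ and the vertices of $\Delta$ are generic, then
\[
\dim B_d=4N_0+(3d-7)N_1+\left(\binom{d-4}{2}-3\right)N_2+\binom{d-1}{3}N_3 .
\]
\end{lemma}

\begin{proof}
Write $s\in A_d$ in Bernstein form, $s=\sum_\alpha\frac{d!}{\alpha!}\gamma_\alpha\la^\alpha$. By \eqref{eq:leibniz}, the coefficient of $\la^\beta$ in $J_F(s)$ is $\frac{d!}{\beta!}\sum_wj_F(w)\gamma_{\beta+w}$. By \eqref{eq:circuit} it vanishes if and only if the function $w\mapsto\gamma_{\beta+w}$ is induced by a linear form on the five vertices of the two tetrahedra containing $F$. The link of an edge is connected, so $s\in B_d$ if and only if the following holds for every edge $ab$ and every $\beta$ of degree $d-1$ with support contained in $\{a,b\}$:
\begin{equation}\label{eq:star}
w\mapsto\gamma_{\beta+w}\text{ is induced by a linear form on the vertices of the star of }ab .
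\end{equation}
We divide the exponents $\alpha$ into four classes, and choose the coefficients $\gamma_\alpha$ in this order.

\begin{enumerate}[label=(\arabic*)]
\item\label{c1} \emph{The exponents with $\alpha_v\ge d-2$ for some $v$.} The vertex $v$ is unique since $d\ge5$. The conditions \eqref{eq:star} with $\beta_v\ge d-2$ involve only the coefficients attached in this way to $v$. For $\la^\beta=\la_v^{d-1}$ they give a single linear form $g_v$, because the link of $v$ is connected. For $\la^\beta=\la_v^{d-2}\la_a$ they give a linear form $g_a$. Thus the admissible coefficients correspond bijectively to the families of linear forms on $\RR^4$ such that
\[
g_a(v)=g_v(a),\qquad g_a(b)=g_b(a)
\]
for all vertices $a$ and all edges $ab$ of the link of $v$. Every $g_v$ occurs: choose a symmetric bilinear form $Q$ with $Q(v,\cdot)=g_v$ and set $g_a=Q(a,\cdot)$. The families with $g_v=0$ are those of Lemma \ref{lem:quadratic}. All the links together have $2N_1$ vertices and $3N_2$ edges, so by \ref{G2} this class gives $4N_0+6N_1-3N_2$ parameters.

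\item\label{c2} \emph{The monomials $\la_a^i\la_b^l$ with $i,l\ge3$.} We choose these coefficients freely. There are $d-5$ of them for each edge.

\item\label{c3} \emph{The monomials $\la_a^i\la_b^l\la_w$ with $i,l\ge2$ and $w\ne a,b$.} The remaining conditions \eqref{eq:star} are those with $\la^\beta=\la_a^i\la_b^l$ and $i,l\ge2$, and there are $d-4$ of them for each edge. In each one the values of the linear form at $a$ and $b$ have already been chosen. Its other values are coefficients of the present class which occur in no other condition. So each condition can be satisfied and leaves exactly $2$ parameters.

\item\label{c4} \emph{The monomials supported on a face with all three exponents at least $2$, and those supported on a tetrahedron.} They occur in no condition, and they give $\binom{d-4}{2}N_2+\binom{d-1}{3}N_3$ parameters.
\end{enumerate}
Since $6+(d-5)+2(d-4)=3d-7$, the lemma follows.
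\end{proof}

It remains to prove that $J:B_d\to W_d$ is onto. A subspace of $B_d$ will be enough.

\begin{notation}
For $d\ge5$, let $B^\circ_d$ be the span of
\begin{itemize}
\item the monomials of class \ref{c4} in the proof of Lemma \ref{lem:B};
\item the splines $\la_v^{d-3}\la_a^2\theta$, where $(v,a)$ is an ordered edge and $\theta$ is a linear form with $\theta(v)=\theta(a)=0$.
\end{itemize}
A spline of the second kind can have a non-zero jump only across a face $F=vab$. There $\theta$ restricts to $\theta(b)\la_b$, so the jump is
\[
\theta(b)\bigl((d-3)j_F(v)\la_v^{d-4}\la_a^2\la_b+2j_F(a)\la_v^{d-3}\la_a\la_b\bigr).
\]
Hence $B_d^\circ\subseteq B_d$.

A \emph{stress} is a linear functional $\om$ on $W_d$ which vanishes on $J(B_d^\circ)$. We abbreviate $\om(\la_v^i\la_a^l\la_b^h)$ to $\om(v^ia^lb^h)$, and we set this number equal to $0$ when $vab$ is a boundary face.
\end{notation}

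By \eqref{eq:leibniz}, \eqref{eq:apex} and the formula above, a stress satisfies three families of equations. If $\alpha$ has degree $d$ and its support is a tetrahedron, then
\begin{equation}\label{E1}
\sum_{w:\ \alpha_w=1}\om(\la^{\alpha-w})=0 .
\end{equation}
If $\alpha$ has degree $d$, its support is an interior face $F$ and its three exponents are at least $2$, then
\begin{equation}\label{E2}
\sum_{w\in F}\alpha_w\,j_F(w)\,\om(\la^{\alpha-w})=0 .
\end{equation}
If $va$ is an edge and $\theta(v)=\theta(a)=0$, then, summing over the interior faces $vab$,
\begin{equation}\label{E3}
\sum_b\theta(b)\Bigl((d-3)j_{vab}(v)\,\om(v^{d-4}a^2b)+2j_{vab}(a)\,\om(v^{d-3}ab)\Bigr)=0 .
\end{equation}

\begin{lemma}\label{lem:edges}
If $d\ge6$ and the vertices of $\Delta$ are generic, then a stress vanishes on every monomial which has at most one exponent equal to $1$.
\end{lemma}

\begin{proof}
Let $\la^\beta$ be supported on a face $F$ with all three exponents at least $2$. Choose a tetrahedron $F\cup\{w\}$. Then \eqref{E1} for $\alpha=\beta+w$ gives
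\begin{equation}\label{eq:deep}
\om(\la^\beta)=0 .
\end{equation}

Now let $i,l\ge2$ with $i+l=d-2$. For every tetrahedron $vabc$, equation \eqref{E1} gives
\begin{equation}\label{eq:alt}
\om(v^ia^lb)=-\om(v^ia^lc).
\end{equation}
For an interior face $F=vab$, apply \eqref{E2} to $\la_v^i\la_a^l\la_b^2$. If $i,l\ge3$, two of its terms vanish by \eqref{eq:deep}. Since $j_F(b)\ne0$ by \ref{G1}, we get $\om(v^ia^lb)=0$. Up to exchanging $v$ and $a$, we are left with $(i,l)=(d-4,2)$, where the equation is
\begin{equation}\label{eq:three}
2j_F(b)\,\om(v^{d-4}a^2b)+2j_F(a)\,\om(v^{d-4}ab^2)+(d-4)j_F(v)\,\om(v^{d-5}a^2b^2)=0 .
\end{equation}

Fix a tetrahedron $vabc$ and use \eqref{eq:alt} to define
\begin{align*}
\xi_a&:=\om(v^{d-4}a^2b)=-\om(v^{d-4}a^2c),\\
\xi_b&:=\om(v^{d-4}b^2c)=-\om(v^{d-4}b^2a),\\
\xi_c&:=\om(v^{d-4}c^2a)=-\om(v^{d-4}c^2b).
\end{align*}
We prove the following implication:
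\begin{equation}\label{eq:corner}
\om(v^{d-5}a^2b^2)=\om(v^{d-5}b^2c^2)=\om(v^{d-5}c^2a^2)=0\quad\Longrightarrow\quad \xi_a=\xi_b=\xi_c=0 .
\end{equation}
If $vab$ is a boundary face, then $\xi_a=\xi_b=0$. If it is interior, then \eqref{eq:three} reads $j_{vab}(b)\xi_a=j_{vab}(a)\xi_b$, with non-zero coefficients. The same holds after a cyclic permutation of $a,b,c$. So if one of $\xi_a,\xi_b,\xi_c$ is zero, all of them are. We may therefore assume that the three faces containing $v$ are interior; let $a',b',c'$ be as before \eqref{eq:rho}. Suppose that two of these vertices coincide, say $b'=c'$. Then $vabc$, $vacc'$ and $vac'b$ are tetrahedra, and applying \eqref{eq:alt} to the three of them gives $\xi_a=-\xi_a$. If instead $a',b',c'$ are distinct, the three relations give $\xi_a=\rho(v;a,b,c)\xi_a$, and $\xi_a=0$ by \ref{G3}. This proves \eqref{eq:corner}.

\begin{itemize}
\item Assume $d\ge7$. The hypothesis of \eqref{eq:corner} always holds by \eqref{eq:deep}, and we are done.
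\item Assume $d=6$. Call an edge $va$ \emph{null} if $\om(v^2a^2b)=0$ for every face $vab$. By \eqref{eq:alt} and the connectedness of the link of $va$, it is enough to check this for one face. In particular the edges of a boundary face are null. If the edges of the face $abc$ of a tetrahedron $vabc$ are null, then the hypothesis of \eqref{eq:corner} holds, so all six edges of $vabc$ are null. Starting from a boundary face and passing from a tetrahedron to an adjacent one, we find that every edge is null. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:onto}
If $d\ge6$ and the vertices of $\Delta$ are generic, then $J(B_d^\circ)=W_d$.
\end{lemma}

\begin{proof}
We have to show that every stress $\om$ is zero. By Lemma \ref{lem:edges} only the numbers $\om(v^{d-3}ab)$ remain. Fix a vertex $v$, let $L$ be its link, and set $\om_{ab}:=\om(v^{d-3}ab)$ for each edge $ab$ of $L$. Orient $L$ by declaring $(a,b,c)$ positive when $[vabc]>0$. We check the hypotheses of Lemma \ref{lem:cubic}.

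The boundary edges of $L$ correspond to boundary faces of $\Delta$, so $\om_{ab}$ vanishes on them. Condition \ref{it:tri} is \eqref{E1} for the monomial $\la_v^{d-3}\la_a\la_b\la_c$.

Let $a$ be a vertex of $L$. Since $d-4\ge2$, Lemma \ref{lem:edges} shows that the terms $\om(v^{d-4}a^2b)$ in \eqref{E3} are zero. Taking $\theta=[va\,\cdot\,r]$ with $r\in\RR^4$ arbitrary, we obtain the identity of linear forms
\begin{equation}\label{eq:force}
\sum_b\om_{ab}\,j_{vab}(a)\,[vab\,\cdot\,]=0 ,
\end{equation}
where $ab$ runs over the interior edges of $L$ containing $a$. On a tetrahedron $vabc$, the linear form representing $\la_a$ vanishes at $v$ and induces $\la_a^{abc}$ on $\RR^4/\langle v\rangle$. If $(a,b,c)$ and $(a,c',b)$ are the two positive triangles containing $ab$, the definition of the jump gives
\[
j_{vab}(a)\,[vab\,\cdot\,]=\la_a^{abc}-\la_a^{ac'b}.
\]
Substitute this in \eqref{eq:force} and collect the terms belonging to each triangle. As $\om$ vanishes on the boundary edges, the result is condition \ref{it:ver}. By \ref{G2}, all the $\om_{ab}$ are zero.
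\end{proof}

We can now put the two counts together.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a finite simplicial complex in $\RR^3$ whose support is a connected $3$-manifold with boundary. If its vertices are generic, then $\dim S_d^1(\Delta)=e_d(\Delta)$ for every $d\ge6$.
\end{theorem}

\begin{proof}
By \eqref{eq:W} and Lemma \ref{lem:onto} we have $\dim S_d^1(\Delta)=\dim B_d-\dim W_d$. The theorem follows from the next claim, which is a rewriting of Lemma \ref{lem:B} and is checked in Section \ref{sec:claims}.

\begin{claim}\label{cl:count}
If $d\ge5$ and the vertices are generic, then $\dim B_d-\dim W_d=e_d(\Delta)$. \qedhere
\end{claim}
\end{proof}

\section{Applications}\label{sec:appl}

The splines in $B_d^\circ$ vanish on the whole $1$-skeleton, so Lemma \ref{lem:onto} says more than the dimension formula.

\begin{theorem}\label{thm:hermite}
Assume that $d\ge6$ and that the vertices of $\Delta$ are generic. For each vertex $v$ choose a polynomial $Q_v$ of degree at most $2$. On each edge choose $d-5$ distinct interior points, and a real number for each of them. Then there is $s\in S_d^1(\Delta)$ which takes the chosen values at these points, and such that $s^T-Q_v$ vanishes to order at least $3$ at $v$ for every tetrahedron $T$ and every vertex $v$ of $T$.
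\end{theorem}

\begin{proof}
We first solve the problem in $B_d$, following the proof of Lemma \ref{lem:B}. For the exponents with $\alpha_v\ge d-2$, take as $\gamma_\alpha$ the Bernstein coefficients of $Q_v\in B_d$. This is an admissible choice in class \ref{c1}. It gives the required jets, because all the other monomials vanish to order at least $3$ at $v$. On an edge $ab$, the monomials of class \ref{c2} span the products of $\la_a^3\la_b^3$ with the binary forms of degree $d-6$. Hence their coefficients can be chosen so as to give the $d-5$ prescribed values. We complete these choices to a spline $s_0\in B_d$.

By Lemma \ref{lem:onto} there is $s_1\in B_d^\circ$ with $J(s_1)=J(s_0)$. Each generator of $B_d^\circ$ vanishes on all the edges, and to order at least $3$ at all the vertices. Thus $s:=s_0-s_1$ is a solution.
\end{proof}

\begin{remark}
Divide a cube into $n^3$ equal cubes and each of them into six tetrahedra around parallel main diagonals. This is the Freudenthal partition, which has $N_3=6n^3$, $V_I=(n-1)^3$ and $V_B=6n^2+2$. After a generic perturbation of its vertices, Theorem \ref{thm:main} gives
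\[
\dim S_6^1(\Delta)=45n^3+135n^2+45n+4 .
\]
\end{remark}

We end with the degrees which are not covered by Theorem \ref{thm:main}.

\begin{proposition}\label{prop:low}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{it:five} If the vertices of $\Delta$ are generic, then $\dim S_5^1(\Delta)\ge e_5(\Delta)=12V_I+20V_B-24\chi$.
\item\label{it:four} There are triangulated balls with generic vertices such that $\dim S_d^1(\Delta)>e_d(\Delta)$ for $d=2,3,4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part \ref{it:five} follows from \eqref{eq:W} and Claim \ref{cl:count}.

For \ref{it:four}, take $n$ points $p_1,\dots,p_n$, in this order, on the curve $(t,t^2,t^3)$. The tetrahedra $p_ip_{i+1}p_lp_{l+1}$ with $1\le i$ and $i+1<l<n$ are the projections of the lower facets of a cyclic $4$-polytope, so they triangulate the convex hull of the points. Perturb the vertices generically. We have $N_3=\binom{n-2}{2}$, $V_I=0$ and $V_B=n$. For $d=2,3,4$ the coefficient of $N_3$ in \eqref{eq:expected} is $-1,-2,-2$ respectively. Hence $e_d(\Delta)<0$ for large $n$.
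\end{proof}

\begin{remark}
For $d=5$ the splines $\la_v^{d-3}\la_a^2\theta$ and $\la_a^{d-3}\la_v^2\theta$ coincide. Equation \eqref{E3} then involves the links of $v$ and of $a$ at the same time, and Lemma \ref{lem:cubic} cannot be applied to them separately. We do not know whether equality always holds in Proposition \ref{prop:low}\ref{it:five}.
\end{remark}

\section{Proofs of Claims}\label{sec:claims}

\begin{proof}[Proof of Claim \ref{cl:neighbours}]
The neighbours of $v_m$ with smaller index are $w_1,\dots,w_k$, and $x$ is strictly increasing on them.

Consider the successor of $v_m$ on the paths $P_l$, $l\ge m$, as long as $v_m$ belongs to them. On $P_m$ it is $w_k$. It changes at step $l$ only if $v_m$ is the first vertex of the subpath to which $v_l$ is attached. In that case it becomes $v_l$, and its value of $x$ decreases by \eqref{eq:xy}. So the successor of $v_m$ always satisfies $x\le x(w_k)$.

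Now let $v_l$ be a neighbour of $v_m$ with $l>m$, attached to the subpath $(w'_1,w'_2,\dots)$ of $P_{l-1}$. This subpath contains $v_m$, so $w_2'$ does not come after the successor of $v_m$. Therefore $x(v_l)<x(w_2')\le x(w_k)$. The argument for $y$ is the same, with the paths reversed.

Finally, if $1<i<k$, then $w_i$ belongs to no $P_l$ with $l\ge m$. So $v_m$ is its neighbour with the largest index.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:limits}]
Let $U$ be the $3\times3$ matrix whose $i$-th row is the vector of the vertex with label $i$ in $t$, and let $\delta_1,\delta_2,\delta_3$ be its diagonal entries. By Remark \ref{rem:labels}, each diagonal entry is a strictly higher power of $\tau$ than the other entries of its column. Thus
\[
U=(I+o(1))\operatorname{diag}(\delta_1,\delta_2,\delta_3),\qquad \det U\sim\delta_1\delta_2\delta_3 .
\]
Suppose that $a$ has label $h$. Then $\la_a^t(\ep_i)$ is the entry $(i,h)$ of $U^{-1}$, so $\delta_i\la_a^t(\ep_i)$ tends to $1$ if $i=h$ and to $0$ otherwise. Since $0<u_{a,i}\le\delta_i$, with equality when $i=h$, the first assertion follows.

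By Cramer's rule, $\la^t_{v_1}(\ep_3)=\pm\mu_t/\det U$, where $\mu_t$ is the $2\times2$ determinant formed by the first two coordinates of the other two vertices of $t$. For $t=t_0$ we have
\[
|\mu_{t_0}|=\tau^{1+y(v_3)}-\tau^{x(v_3)}\sim\tau^{1+y(v_3)},\qquad \det U\sim\tau^{1+1+12},
\]
so that $|\la_{v_1}^{t_0}(\ep_3)|\sim\tau^{y(v_3)-13}$, with $y(v_3)>0$. Any other triangle has a vertex $v_m$ with $m\ge4$. For it $|\mu_t|\le\tau^2$ and $\delta_1\delta_2\delta_3\ge\tau^{16}$, so $\la^t_{v_1}(\ep_3)=O(\tau^{-14})$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:rho}]
Apply the linear form $[v\,\cdot\,cc']$ to the relation \eqref{eq:circuit} of the face $vab$. We get $j_{vab}(a)[vacc']+j_{vab}(b)[vbcc']=0$. Together with its cyclic permutations, this gives
\[
\rho(v;a,b,c)=-\frac{[vacc']}{[vbcc']}\cdot\frac{[vbaa']}{[vcaa']}\cdot\frac{[vcbb']}{[vabb']} .
\]
The vertex $c'$ is different from $v,a,b,c,a',b'$, so it occurs only in the first factor. As a function of $c'$, that factor is the ratio of equations of the two distinct planes $vac$ and $vbc$, and it is not constant.
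\end{proof}

\begin{proof}[Proof of Claim \ref{cl:count}]
We have $\binom{d-4}{2}-3+\binom{d-2}{2}=(d-2)(d-5)$. So Lemma \ref{lem:B} and \eqref{eq:W} give
\[
\dim B_d-\dim W_d=4N_0+(3d-7)N_1+(d-2)(d-5)N_2+\left(\binom{d-1}{3}-4\binom{d-2}{2}\right)N_3 .
\]
The boundary of $\Omega$ is a closed surface with Euler characteristic $2\chi$, so it has $2V_B-4\chi$ triangles. Counting the faces of the tetrahedra and using $N_0-N_1+N_2-N_3=\chi$, we find
\[
N_0=V_I+V_B,\qquad N_1=N_3+V_I+2V_B-3\chi,\qquad N_2=2N_3+V_B-2\chi .
\]
After substitution, the coefficients of $N_3$, $V_I$, $V_B$ and $\chi$ are respectively
\begin{align*}
3d-7+2(d-2)(d-5)+\binom{d-1}{3}-2(d-2)(d-3)&=\frac{d(d-1)(d-5)}{6},\\
4+(3d-7)&=3(d-1),\\
4+2(3d-7)+(d-2)(d-5)&=d(d-1),\\
-3(3d-7)-2(d-2)(d-5)&=1+5d-2d^2,
\end{align*}
as in \eqref{eq:expected}.
\end{proof}

\end{document}
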